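\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\II}{\mathbb I}
\newcommand{\two}{\mathbf 2}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\fib}{_{\mathrm{fib}}}
\newcommand{\bx}{\mathbin{\square}}
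\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Ho}{Ho}

\title{Accessible $\infty$-cosmoi as categories of fibrant objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the accessible $\infty$-cosmoi are precisely the categories of fibrant objects of those combinatorial model categories which are enriched over the Joyal model structure and have every object cofibrant. The identification is strict: it is an equivalence of simplicial categories under which isofibrations correspond to fibrations. The proof uses only two of the three conditions in Bourke and Lack's definition of accessibility, so the third, that sufficiently filtered colimits be homotopy colimits, is redundant. Our construction works over other bases of enrichment, and on any locally presentable category in which the cosmos is suitably embedded. It also shows that accessible cosmological functors are restrictions of right Quillen functors.
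\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A model category has all limits and colimits, but its fibrant objects retain only a few of them, such as products and pullbacks of fibrations. Axioms for what remains go back to Brown \cite{Brown}. The version on which Riehl and Verity base their theory of $\infty$-categories is that of an \emph{$\infty$-cosmos} \cite{RV}: a category enriched in quasi-categories, with a class of isofibrations, certain limits, and no colimits or lifting axioms. We shall determine how much is lost in passing from a combinatorial model category to its $\infty$-cosmos of fibrant objects, by finding exactly when the passage can be reversed.

Bourke and Lack \cite[Definition~3.1]{BL1} call an $\infty$-cosmos $\K$ \emph{accessible} if:
\begin{enumerate}
\item[(a)] $\K$ is accessible as a simplicial category;
\item[(b)] the isofibrations form an accessible, accessibly embedded full subcategory of the category of arrows;
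\item[(c)] for some regular cardinal $\lambda$, the $\lambda$-filtered colimits exist in $\K$ and are homotopy colimits.
\end{enumerate}
The basic examples come from the following result, which combines \cite[Proposition~E.1.1]{RV} and \cite[Proposition~3.5]{BL1}.

\begin{theorem}\label{known}
Let $\M$ be a combinatorial model category, enriched over the Joyal model structure, whose fibrant objects are cofibrant. Then the full subcategory $\M\fib$ of fibrant objects is an accessible $\infty$-cosmos, whose isofibrations are the fibrations between fibrant objects.
\end{theorem}

Most other examples are built from these by constructions internal to the theory of $\infty$-cosmoi: one passes to $\infty$-categories with limits of given shapes, to cartesian fibrations, and so on. These constructions preserve accessibility \cite{BL1}, but they do not come with a model category. In particular cases a model category has been built by hand, usually by means of markings \cite[Section~3.1]{HTT}, \cite{Isaev}; see \cite{Campbell} for a recent construction of this kind for bicategories.

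This leaves two questions, which to our knowledge have remained open. The first is whether Theorem~\ref{known} has a converse. The second is whether condition (c), which was included in order to prove one of the stability theorems \cite[Remark~3.2]{BL1}, is really needed. For $\infty$-cosmoi which are 2-categories, (c) is known to be equivalent, given (a) and (b), to the accessibility of the equivalences \cite[Theorem~5.5]{BL2}. We answer both questions.

\begin{theorem}[see Theorem~\ref{infty}]\label{intro-main}
The following are equivalent for an $\infty$-cosmos $\K$:
\begin{enumerate}
\item $\K$ is accessible as a simplicial category, and its isofibrations are closed under $\lambda$-filtered colimits for some $\lambda$;
\item $\K$ satisfies \textup{(a)}, \textup{(b)} and \textup{(c)};
\item $\K\simeq\M\fib$ for some $\M$ as in Theorem~\ref{known};
\item $\K\simeq\M\fib$ for some such $\M$ in which every object is cofibrant.
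\end{enumerate}
\end{theorem}

Here $\simeq$ denotes an equivalence of simplicial categories which preserves and reflects isofibrations. This is much stronger than asking $\K$ and $\M\fib$ to have the same homotopy theory, which is the kind of comparison studied by Lack and Rosick\'y \cite{LR}.

The category $\M$ can be prescribed in advance. Any locally presentable simplicial category will do, provided that it contains $\K$ as a full subcategory closed under the limits of the cosmos and under sufficiently filtered colimits (Theorem~\ref{model}). We therefore obtain an existence theorem for model structures with given fibrant objects. The earlier theorems of this type, due to Cisinski \cite{Cis}, Olschok \cite{Ols}, Stanculescu \cite{Sta}, and Guetta, Moser, Sarazola and Verdugo \cite{GMSV}, take a class of cofibrations as part of their input. Here the cofibrations, and a set generating them, have to be produced from $\K$.

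There are three things to prove:
\begin{itemize}
\item paths can be lifted along isofibrations in a way that keeps constant paths constant (Proposition~\ref{transport});
\item every object of $\M$ has a map into $\K$ with the left lifting property against all isofibrations (Proposition~\ref{reflection});
\item the maps which lift against the isofibrations, and those which lift against the trivial fibrations, form cofibrantly generated classes (Propositions~\ref{an-gen} and~\ref{cof-gen}).
\end{itemize}
The first uses a bounded-support argument of the kind familiar from Chase's lemma in module theory \cite{Chase}. The second adapts the homotopical form of Freyd's initial object argument due to Bourke, Lack and Vok\v r\'inek \cite{BLV}. The third rests on Henry's saturation theorem \cite{Henry} and on the theorem of Makkai and Rosick\'y on left-induced classes \cite{MR}. Once cofibrations are described by a homotopy extension property, they are seen to be left-induced from the trivial cofibrations, and this is why no hypothesis on the equivalences is needed.

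\subsection*{Outline}
Section~\ref{setting} introduces cosmoi over a general base, and the three classes of maps which will form the model structure. In Section~\ref{main} we carry out the steps above and deduce the characterization (Theorems~\ref{model} and~\ref{char}). Section~\ref{examples} treats $\infty$-cosmoi and 2-categories with flexible limits, and gives two examples which mark the limits of the result. Section~\ref{functors} deals with cosmological functors.

\section{The general setting}\label{setting}

Let $\V$ be a symmetric monoidal closed category, with unit $I$, carrying a combinatorial monoidal model structure. We assume that every object of $\V$ is cofibrant, and that the cofibrations are generated by a set of maps with finitely presentable domains. Examples are simplicial sets, with the Joyal or the Kan--Quillen model structure, and $\Cat$ with its natural model structure.

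We write $\K_0$ for the underlying category of a $\V$-category $\K$. Lifting properties and presentability of objects always refer to underlying categories. A \emph{locally presentable $\V$-category} is a complete and cocomplete $\V$-category whose underlying category is locally presentable. Powers and copowers are written $A^U$ and $U\otimes X$. Given $j\colon U\to U'$ in $\V$, and maps $i\colon X\to Y$ and $p\colon E\to B$ in such a $\V$-category $\M$, we have the Leibniz copower $j\bx i$ and the maps
\[
j\pitchfork p\colon E^{U'}\to E^U\times_{B^U}B^{U'},\qquad
\langle i,p\rangle\colon \M(Y,E)\to\M(X,E)\times_{\M(X,B)}\M(Y,B).
\]
Writing $f\perp g$ when $f$ has the left lifting property against $g$, adjunction gives
\begin{equation}\label{leibniz}
(j\bx i)\perp p\iff i\perp(j\pitchfork p)\iff j\perp\langle i,p\rangle .
\end{equation}
For a set $\J$ of maps, $\cof(\J)$ is the class of retracts of $\J$-cell complexes. Classes of this form are called \emph{cofibrantly generated}.

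Factor the codiagonal of $I$ as a cofibration $(\delta_0,\delta_1)\colon I+I\to\II$ followed by a trivial fibration $\varepsilon\colon\II\to I$. These induce maps $\partial_0,\partial_1\colon A^\II\to A$ and $c\colon A\to A^\II$. A \emph{homotopy} from $f$ to $g$ is a map $H$ with $\partial_0H=f$ and $\partial_1H=g$.

Since all objects are cofibrant, $\V\to\Ho\V$ is strong monoidal, so a $\V$-category $\K$ determines a $\Ho\V$-category with the same homs. Homotopic maps become equal there. A map $f$ of $\K$ is an \emph{equivalence} if it becomes invertible there. By the Yoneda lemma, this happens if and only if every $\K(A,f)$ is a weak equivalence, and also if and only if every $\K(f,A)$ is one. Equivalences satisfy 2-out-of-3 and are preserved by $\V$-functors.

\begin{Def}
A \emph{cosmos} is a $\V$-category $\K$ with a class of maps, called \emph{fibrations}, such that:
\begin{enumerate}
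\item[(C1)] $\K$ has small products, powers, pullbacks of fibrations, and limits of countable towers of fibrations, all in the enriched sense;
\item[(C2)] the fibrations include the isomorphisms and the maps $A\to 1$, and are stable under composition, products, pullbacks, limits of countable towers, and Leibniz powers by cofibrations of $\V$;
\item[(C3)] $\K(A,p)$ is a fibration in $\V$ for every object $A$ and fibration $p$.
\end{enumerate}
The limits in (C1) are called \emph{cosmological}. A \emph{trivial fibration} is a fibration which is an equivalence.
\end{Def}

For the Joyal model structure this is the definition of $\infty$-cosmos \cite[Definition~1.2.1]{RV}. A fibration $p$ is trivial just when each $\K(A,p)$ is a trivial fibration. Hence trivial fibrations are stable under products and pullbacks. For the same reason, if $j$ is a cofibration and $p$ a fibration, then $j\pitchfork p$ is trivial as soon as $j$ or $p$ is.

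For $f\colon A\to B$ in a cosmos, let $Pf=A\times_BB^\II$ be the pullback of $\partial_0$ along $f$. The projection $\rho_f\colon Pf\to A$ is a trivial fibration with section $s_f=(1,cf)$. The map $v_f\colon Pf\to B$ induced by $\partial_1$ satisfies $v_fs_f=f$. It is a fibration, being the composite of a pullback of $B^\II\to B\times B$ with the projection $A\times B\to B$. We write $\widehat f=\delta_0\pitchfork f\colon A^\II\to Pf$.

\begin{observation}\label{retract}
Let $p\colon E\to B$ be a trivial fibration. Lifting $0\to I$ against $\K(B,p)$ gives a section $\sigma$ of $p$. Lifting $I+I\to\II$ against $\K(E,p)$ then gives a homotopy $H$ from $\sigma p$ to $1$ with $p^\II H=cp$. The maps $H\colon E\to E^\II$ and $(\sigma,c)\colon B\to Pp$, with retractions $\partial_1$ and $v_p$, exhibit $p$ as a retract of $\widehat p$.
\end{observation}

A \emph{contraction} of a map $\rho\colon D\to A$ with section $s$ is a homotopy $h\colon D\to D^\II$ from $s\rho$ to $1$ such that $\rho^\II h=c\rho$ and $hs=cs$.

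\begin{lemma}\label{contraction}
For every $f\colon A\to B$ in a cosmos, the map $\rho_f$ with its section $s_f$ has a contraction.
\end{lemma}
\begin{proof}
Lift the cofibration $(\delta_0,\delta_1)\bx\delta_0$ against $\varepsilon$ to obtain $m\colon\II\otimes\II\to\II$ with
\[
m(\delta_0\otimes1)=m(1\otimes\delta_0)=\delta_0\varepsilon,\qquad m(\delta_1\otimes 1)=1,\qquad \varepsilon m=\varepsilon\otimes\varepsilon .
\]
By these equations $B^m\colon B^\II\to(B^\II)^\II$ is a contraction of $\partial_0\colon B^\II\to B$ with its section $c$. Now pull back along $f$.
\end{proof}

\begin{Def}\label{acc}
A cosmos $\K$ is \emph{accessible} if:
\begin{enumerate}
\item[(A1)] the category $\K_0$ and the functors $(-)^U\colon\K_0\to\K_0$, for $U\in\V$, are accessible;
\item[(A2)] the fibrations are closed in $\K_0^\two$ under $\lambda$-filtered colimits, for some $\lambda$.
\end{enumerate}
An \emph{ambient category} for $\K$ is a locally presentable $\V$-category $\M$ containing $\K$ as a full replete subcategory, such that the inclusion preserves the cosmological limits and, for some $\lambda$, the $\lambda$-filtered colimits.
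\end{Def}

For $\infty$-cosmoi this notion of accessibility is, on its face, weaker than that of Bourke and Lack. Theorem~\ref{infty} will show that the two agree.

\begin{prop}\label{nerve}
Let $\K$ be a cosmos satisfying \textup{(A1)}. There are arbitrarily large $\lambda$ such that $\K_0$ is $\lambda$-accessible and, with $\A\subseteq\K$ the full subcategory of $\lambda$-presentable objects, the restricted Yoneda embedding $N\colon\K\to[\A\op,\V]$ is fully faithful and preserves $\lambda$-filtered colimits. In particular, up to equivalence, $\K$ has an ambient category.
\end{prop}
\begin{proof}
Fix a small strong generator of $\V_0$. Choose $\lambda$ so that $\K_0$ is $\lambda$-accessible and, for each $G$ in the generator, both $\V_0(G,-)$ and $(-)^G$ preserve $\lambda$-filtered colimits. For $a\in\A$ the functors $\V_0(G,\K(a,-))\cong\K_0(a,(-)^G)$ preserve these colimits. Hence so do $\K(a,-)$ and $N$.

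As $\K$ has powers, colimits in $\K_0$ are enriched colimits. Writing $A$ as a $\lambda$-filtered colimit of objects $a_k\in\A$, we obtain
\[
[\A\op,\V](NA,NB)\cong\lim_k\K(a_k,B)\cong\K(A,B).
\]
Finally, $N$ preserves all limits that exist.
\end{proof}

From now until the end of Section~\ref{gen}, $\K$ is an accessible cosmos with ambient category $\M$, and ``fibration'' means a fibration of $\K$.

\begin{Def}
A map $i$ of $\M$ is a \emph{$\K$-cofibration} if $i\perp p$ for every trivial fibration $p$. It is \emph{$\K$-anodyne} if $i\perp p$ for every fibration $p$. It is a \emph{$\K$-equivalence} if $\M(i,A)$ is a weak equivalence for every $A\in\K$.
\end{Def}

\begin{prop}\label{basic}
Let $i\colon X\to Y$ be a map of $\M$.
\begin{enumerate}
\item The map $0\to X$ is a $\K$-cofibration.
\item If $i$ is a $\K$-cofibration and $j$ is a cofibration of $\V$, then $j\bx i$ is a $\K$-cofibration. It is $\K$-anodyne if $j$ is trivial or $i$ is $\K$-anodyne.
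\item $i$ is a $\K$-cofibration if and only if $\delta_0\bx i$ is $\K$-anodyne.
\item $i$ is $\K$-anodyne if and only if it is a $\K$-cofibration and a $\K$-equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) holds because trivial fibrations have sections, and (2) is immediate from \eqref{leibniz}. One direction of (3) follows from (2). Conversely, if $\delta_0\bx i$ is $\K$-anodyne then $i\perp\widehat p$ for every fibration $p$, so $i$ is a $\K$-cofibration by Observation~\ref{retract}.

If $i$ is $\K$-anodyne, it is a $\K$-cofibration, and by \eqref{leibniz} each $\M(i,A)=\langle i,A\to1\rangle$ is a trivial fibration. Suppose conversely that $i$ is a $\K$-cofibration and a $\K$-equivalence, and let $p\colon E\to B$ be a fibration. By \eqref{leibniz}, the map $\langle i,p\rangle$ is a fibration, and $\M(i,B)$ and $\M(i,E)$ are trivial fibrations. Now $\M(i,E)$ is the composite of $\langle i,p\rangle$ with a pullback of $\M(i,B)$, so $\langle i,p\rangle$ is a trivial fibration. Lifting $0\to I$ against it shows that $i\perp p$.
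\end{proof}

We shall use the uniformization theorem \cite[Theorem~2.19]{AR}: for an accessible functor between accessible categories, there are arbitrarily large $\mu$ such that both categories are $\mu$-accessible and the functor preserves $\mu$-filtered colimits and $\mu$-presentable objects. It will be combined with the following standard fact.

\begin{lemma}\label{local}
Let $\C$ be a full replete subcategory of a $\mu$-accessible category, closed under $\mu$-filtered colimits. Suppose that every map from a $\mu$-presentable object to $Y$ factors through a $\mu$-presentable object lying in $\C$. Then $Y\in\C$.
\end{lemma}
\begin{proof}
The object $Y$ is the colimit of the $\mu$-filtered diagram of all $\mu$-presentable objects over it. Those lying in $\C$ form a full subdiagram to which every object of the diagram maps. This subdiagram is therefore $\mu$-filtered and final.
\end{proof}

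\section{Main results}\label{main}

\subsection{Lifting paths}

The construction that follows makes sense in any cosmos satisfying (A1). Let $\rho\colon B\to A$ and $\rho'\colon D\to A$ be fibrations, and let $q\colon D\to B$ be a map over $A$. Let $t$ be a section of $\rho'$, and put $s=qt$. Choose a regular cardinal $\lambda$ such that $\lambda$-filtered colimits exist and $A$ is $\lambda$-presentable.

For an ordinal $\alpha<\lambda$, let $\rho_\alpha\colon B_\alpha\to A$ be the product over $A$ of $\alpha$ copies of $\rho$. It exists, being a pullback of $\prod_\alpha\rho$, and $B_0=A$. For $\alpha\le\beta$, define $B_\alpha\to B_\beta$ by using $s\rho_\alpha$ for all the new coordinates. Define $\rho'_\alpha\colon D_\alpha\to A$ and $D_\alpha\to D_\beta$ in the same way from $\rho'$ and $t$. The maps $q_\alpha\colon D_\alpha\to B_\alpha$ induced by $q$ form a morphism of chains. We denote its colimit by $\bar q\colon\bar D\to\bar B$, and both colimit cocones by $\iota_\alpha$.

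\begin{lemma}\label{support}
If $\bar q$ has a section, then $q$ has a section $\sigma$ such that $\sigma s=t$.
\end{lemma}
\begin{proof}
Let $\bar\sigma$ be a section of $\bar q$. Since $A$ is $\lambda$-presentable, there are $\gamma<\lambda$ and $x\colon A\to D_\gamma$ with $\bar\sigma\iota_0=\iota_\gamma x$. We use the coordinate $\gamma$, which does not occur in $D_\gamma$.

Let $\pi'\colon\bar D\to D$ be the map whose restriction to $D_\alpha$ is the $\gamma$-th projection if $\alpha>\gamma$, and is $t\rho'_\alpha$ if $\alpha\le\gamma$. Define $\pi\colon\bar B\to B$ likewise, so that $q\pi'=\pi\bar q$. Let $e\colon B\to\bar B$ be the composite of $\iota_{\gamma+1}$ with the map $B\to B_{\gamma+1}$ whose $\gamma$-th coordinate is $1$ and whose other coordinates are $s\rho$. Then $\pi e=1$ and $es=\iota_0$.

Put $\sigma=\pi'\bar\sigma e$. Then $q\sigma=\pi e=1$, and $\sigma s=\pi'\iota_\gamma x=tz$ where $z=\rho'_\gamma x$. Applying $\rho'=\rho q$ to the last equation gives $z=\rho s=1$.
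\end{proof}

\begin{prop}\label{transport}
For every fibration $p\colon E\to F$ in an accessible cosmos, $\widehat p\colon E^\II\to Pp$ has a section $\sigma$ with $\sigma s_p=c$.
\end{prop}
\begin{proof}
Apply the construction with
\[
A=E,\qquad B=Pp,\qquad D=E^\II=P(1_E),\qquad q=\widehat p,\qquad t=c,
\]
so that $s=s_p$. Take $\lambda$ large enough for (A2). Each $q_\alpha$ is a pullback of $\prod_\alpha q$, hence a fibration. So $\bar q$ is a fibration.

By Lemma~\ref{contraction}, $\rho$ has a contraction $h$. Since $\rho^\II h=c\rho$, applying $h$ in each coordinate gives a contraction of $\rho_\alpha$. Since $hs=cs$, these contractions commute with the maps $B_\alpha\to B_\beta$. They therefore induce a homotopy $\bar B\to\bar B^\II$ from $\iota_0\bar\rho$ to $1$, where $\bar\rho\colon\bar B\to A$ is the map induced by the $\rho_\alpha$. As $\bar\rho\iota_0=1$, the map $\bar\rho$ is an equivalence. The same argument applies to $\bar D\to A$, so $\bar q$ is an equivalence by 2-out-of-3.

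Thus $\bar q$ is a trivial fibration. It has a section, and Lemma~\ref{support} applies.
\end{proof}

This lets us turn liftings up to homotopy into strict ones.

\begin{cor}\label{criterion}
Let $i\colon X\to R$ be a map of $\M$ with $R\in\K$. Suppose that, whenever $i=pd$ with $p\colon D\to R$ a fibration, there are a map $g\colon R\to D$ with $gi=d$ and a homotopy $H$ from $pg$ to $1$ with $Hi=ci$. Then $i$ is $\K$-anodyne. In particular, $s_f$ is $\K$-anodyne for every map $f$ of $\K$.
\end{cor}
\begin{proof}
Fibrations are stable under pullback, so it suffices to find, for $p$ and $d$ as in the statement, a section $k$ of $p$ with $ki=d$. The map $(g,H)\colon R\to Pp$ satisfies $(g,H)i=s_pd$. Take $\sigma$ as in Proposition~\ref{transport} and put $k=\partial_1\sigma(g,H)$. Then $pk=\partial_1H=1$ and $ki=\partial_1cd=d$.

For $i=s_f$, take $g=d\rho_f$ and let $H$ be the contraction of Lemma~\ref{contraction}.
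\end{proof}

\subsection{Anodyne reflections}

The next proof replaces the joint equalizer of all endomorphisms in Freyd's argument by a cofibrantly weighted limit, as is done in \cite{BLV}.

\begin{prop}\label{reflection}
Every $X\in\M$ admits a $\K$-anodyne map $r\colon X\to R$ with $R\in\K$.
\end{prop}
\begin{proof}
The inclusion $\K_0\to\M_0$ is accessible, so it satisfies the solution set condition \cite[Corollary~2.45]{AR}. Taking the product of a solution set, we get $w\colon X\to W$ with $W\in\K$, through which every map from $X$ to an object of $\K$ factors.

Let $T$ be the pullback in $\V$ of
\[
\M(W,W)\xrightarrow{\ \M(w,W)\ }\M(X,W)\xleftarrow{\ w\ }I .
\]
This is the monoid of endomorphisms of $w$ in the comma $\V$-category $X\downarrow\M$, and its projections $a\colon T\to\M(W,W)$ and $b\colon T\to I$ are monoid maps. Through $a$, each $\M(Z,W)$ is a left $T$-module; through $b$, so is $I$. The pullback square is then a pullback of $T$-modules.

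Apply the small object argument to the maps $T\otimes j$, with $j$ a generating cofibration of $\V$. Their domains are finitely presentable modules. We thus obtain a module map $q\colon Q\to I$ which is a trivial fibration in $\V$, where $Q$ is the colimit of a chain $0=Q_0\to Q_1\to\cdots$ of pushouts of coproducts of maps $T\otimes j$.

Regard $W$ as a diagram on the one-object $\V$-category $T$, and let $R=\{Q,W\}$ be its $Q$-weighted limit in $\M$. Since $\{T\otimes U,W\}=W^U$, each map $\{Q_{n+1},W\}\to\{Q_n,W\}$ is a pullback of a product of the fibrations $W^j$. Hence $R\in\K$. Let $u\colon Q\to\M(R,W)$ be the universal module map. A map $y\colon Z\to R$ corresponds to the module map $\M(y,W)u\colon Q\to\M(Z,W)$.

Let $r\colon X\to R$ correspond to $wq$. Since $I$ is cofibrant and $T$ is the free module on $I$, there is a module map $e\colon T\to Q$ with $qe=b$. Let $\pi\colon R\to W$ be the value of $ue$ at the unit of $T$. Then
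\[
ue=\M(\pi,W)\,a\qquad\text{and}\qquad\pi r=w .
\]

We claim that for every $k\colon W\to R$ with $kw=r$ there is a homotopy $H$ from $k\pi$ to $1$ with $Hr=cr$. Let $\bar k\colon Q\to\M(W,W)$ correspond to $k$. The equation $kw=r$ says that $\M(w,W)\bar k=wq$, so there is a module map $t\colon Q\to T$ with $at=\bar k$ and $bt=q$. The map $k\pi$ corresponds to $\M(\pi,W)at=uet$, while $1_R$ corresponds to $u$.

Both $et$ and $1_Q$ commute with $q$. Moreover, the Leibniz power of $q$ by $I+I\to\II$ is a module map which is a trivial fibration in $\V$, so $0\to Q$ lifts against it. This gives a module map $h\colon Q\to Q^\II$ with
\[
\partial_0h=et,\qquad\partial_1h=1,\qquad q^\II h=cq .
\]
The module map $u^\II h\colon Q\to\M(R,W)^\II$ corresponds to a homotopy $H\colon R\to R^\II$ from $k\pi$ to $1$. The composite $Hr$ corresponds to $(wq)^\II h=cwq$, so $Hr=cr$. This proves the claim.

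Now let $r=pd$ with $p\colon D\to R$ a fibration. Choose $d'\colon W\to D$ with $d'w=d$, and put $g=d'\pi$. Then $gr=d$, and the claim for $k=pd'$ gives a homotopy $H$ from $pg$ to $1$ with $Hr=cr$. By Corollary~\ref{criterion}, $r$ is $\K$-anodyne.
\end{proof}

\begin{prop}\label{J}
There is a set $\J$ of $\K$-anodyne maps such that:
\begin{enumerate}
\item every $\J$-injective object of $\M$ lies in $\K$;
\item every map of $\K$ with the right lifting property against $\J$ is a fibration;
\item every $\K$-anodyne map with codomain in $\K$ lies in $\cof(\J)$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $\mu$ by applying the uniformization theorem to $\K_0\to\M_0$. For each $\mu$-presentable $X\in\M$, up to isomorphism, put into $\J$ a map $r\colon X\to R$ as in Proposition~\ref{reflection}. If $Y$ is injective with respect to these maps, then any $X\to Y$ with $X$ $\mu$-presentable factors through an object of $\K$, and hence through a $\mu$-presentable one. So $Y\in\K$ by Lemma~\ref{local}.

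The endofunctor $f\mapsto v_f$ of $\K_0^\two$ is accessible, because $(-)^\II$ and pullbacks commute with sufficiently filtered colimits in $\M_0$. Choose $\nu$ by applying the uniformization theorem to it, large enough for (A2). For each $\nu$-presentable $f\in\K_0^\two$, up to isomorphism, put $s_f$ into $\J$; it is $\K$-anodyne by Corollary~\ref{criterion}. If a map $p$ of $\K$ has the right lifting property against these maps, then every square $f\to p$ with $f$ $\nu$-presentable factors through $(s_f,1)\colon f\to v_f$. Since $v_f$ is a $\nu$-presentable fibration, $p$ is a fibration by Lemma~\ref{local}.

For (3), factor the given map $i$ as $pj$, where $j\in\cof(\J)$ and $p$ has the right lifting property against $\J$. The domain of $p$ is $\J$-injective, so $p$ is a fibration by (1) and (2). Hence $i\perp p$, and $i$ is a retract of $j$.
\end{proof}

\subsection{Cofibrant generation}\label{gen}

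We need the following theorem.

\begin{theorem}[{\cite[Theorem~3.2 and Remark~3.8]{MR}}]\label{MR}
Let $F\colon\N\to\N'$ be a cocontinuous functor between locally presentable categories. If $\C$ is a cofibrantly generated class of maps in $\N'$, then $F^{-1}\C$ is cofibrantly generated.
\end{theorem}

The \emph{corner} of a morphism $(a,b)\colon f\to f'$ of $\M_0^\two$ is the map from the pushout of $a$ and $f$ to the codomain of $f'$. For a class $\C$ of maps in $\M_0$, let $\widehat\C$ be the class of morphisms of $\M_0^\two$ whose corner lies in $\C$. An object $f$ is $\widehat\C$-cofibrant just when $f\in\C$.

\begin{lemma}\label{reedy}
If $\C$ is cofibrantly generated, then so is $\widehat\C$.
\end{lemma}
\begin{proof}
Let $\C=\cof(\mathcal S)$. Apply the Reedy construction to the weak factorization system (all maps, isomorphisms) on domains, and to the one generated by $\mathcal S$ on codomains. The result is a weak factorization system on $\M_0^\two$ with left class $\widehat\C$. Its right class consists of the $(a,b)$ such that $a$ is invertible and $b$ has the right lifting property against $\mathcal S$.

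The condition on $b$ is the right lifting property against the morphisms $(1_0,j)\colon(0\to X)\to(0\to Y)$, for $j\colon X\to Y$ in $\mathcal S$. The condition on $a$ is the right lifting property against the morphisms $(g,g)$ between identity arrows, where $g$ is $0\to Z$ or $Z+Z\to Z$ and $Z$ ranges over a small strong generator.
\end{proof}

Given Proposition~\ref{J}, the next statement is an instance of Henry's left saturation theorem \cite[Theorem~4.1]{Henry}, with all maps taken as cofibrations. We include a proof based on Theorem~\ref{MR}.

\begin{prop}\label{an-gen}
The class of $\K$-anodyne maps is cofibrantly generated.
\end{prop}
\begin{proof}
Let $\C=\cof(\J)$, with $\J$ as in Proposition~\ref{J}. Let $\D$ be the class of those $(a,b)\in\widehat\C$ with $b\in\C$. It is the inverse image of $\widehat\C\times\C$ under the cocontinuous functor $(1,\mathrm{cod})\colon\M_0^\two\to\M_0^\two\times\M_0$. So $\D=\cof(\mathcal S)$ for some set $\mathcal S$.

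The small object argument gives an accessible cofibrant replacement functor $Q$ for $\widehat\C$ \cite[Proposition~7.1]{Dugger}. Choose $\kappa$ such that $\M_0^\two$ is locally $\kappa$-presentable, $Q$ preserves $\kappa$-filtered colimits, and the members of $\mathcal S$ have $\kappa$-presentable domains. Let $\mathcal S'$ be a set of representatives for the pushouts of members of $\mathcal S$ along morphisms into objects $Qz$, with $z$ $\kappa$-presentable.

A $\widehat\C$-cofibrant object $f$ is a retract of $Qf$, so every morphism from a $\kappa$-presentable object to $f$ factors through some such $Qz$. Since $\D\subseteq\widehat\C$, all stages of an $\mathcal S$-cell complex starting at $f$ are $\widehat\C$-cofibrant, and the complex is therefore an $\mathcal S'$-cell complex. It follows that every member of $\D$ with $\widehat\C$-cofibrant domain lies in $\cof(\mathcal S')$.

Let $(a,b)\colon f\to f'$ be in $\mathcal S'$. Then $f$, $f'$ and $f'a=bf$ all lie in $\C$, and so are $\K$-anodyne. Hence $a$ is $\K$-anodyne too. Indeed, given a lifting problem of $a$ against a fibration $E\to B$, we may extend the map into $B$ along $f'$, solve the resulting problem for $f'a$, and compose the solution with $f'$. Let $\J'$ be the set of these maps $a$.

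Finally, let $i\colon X\to Y$ be $\K$-anodyne. Choose $f\colon Y\to Z$ in $\C$ with $Z$ $\J$-injective. By Proposition~\ref{J} we have $Z\in\K$ and $fi\in\C$. The morphism $(i,fi)\colon1_X\to f$ has corner $f$, so it lies in $\D$, and its domain is $\widehat\C$-cofibrant. It therefore lies in $\cof(\mathcal S')$. Applying the cocontinuous functor $\mathrm{dom}$ gives $i\in\cof(\J')$.
\end{proof}

\begin{prop}\label{cof-gen}
The class of $\K$-cofibrations is cofibrantly generated.
\end{prop}
\begin{proof}
Let $\C$ be the class of $\K$-anodyne maps. The functor $F\colon\M_0\to\M_0^\two$ sending $X$ to $\delta_0\otimes X\colon X\to\II\otimes X$ is cocontinuous, and the corner of $Fi$ is $\delta_0\bx i$. By Proposition~\ref{basic}(3), the class of $\K$-cofibrations is $F^{-1}\widehat\C$. Now apply Proposition~\ref{an-gen}, Lemma~\ref{reedy} and Theorem~\ref{MR}.
\end{proof}

\subsection{The characterization theorems}

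\begin{theorem}\label{model}
Let $\K$ be an accessible cosmos with ambient category $\M$. Then $\M$ is a combinatorial model $\V$-category whose cofibrations are the $\K$-cofibrations and whose weak equivalences are the $\K$-equivalences. In this model structure:
\begin{enumerate}
\item every object is cofibrant;
\item the fibrant objects are the objects of $\K$;
\item the fibrations and weak equivalences between fibrant objects are the fibrations and equivalences of $\K$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Propositions~\ref{cof-gen} and~\ref{an-gen}, the $\K$-cofibrations and the $\K$-anodyne maps are the left classes of two cofibrantly generated weak factorization systems. Call the right classes $\mathcal T$ and $\mathcal F$ respectively, and let $\mathcal W$ be the class of $\K$-equivalences. Clearly $\mathcal W$ satisfies 2-out-of-3 and is closed under retracts. In view of Proposition~\ref{basic}(4), we have a model structure as soon as $\mathcal T=\mathcal F\cap\mathcal W$.

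Let $q\colon Z\to Y$ be in $\mathcal T$; then certainly $q\in\mathcal F$. By Proposition~\ref{basic}, both $0\to Y$ and $Z+Z\to\II\otimes Z$ are $\K$-cofibrations. So $q$ has a section $\sigma$, and $\sigma q$ is homotopic to $1$. Hence $q$ is an equivalence in the $\V$-category $\M$, and in particular $q\in\mathcal W$.

Conversely, factor a map $f\in\mathcal F\cap\mathcal W$ as $qi$, with $i$ a $\K$-cofibration and $q\in\mathcal T$. Then $i\in\mathcal W$, so $i$ is $\K$-anodyne. Thus $f$ is a retract of $q$, and $f\in\mathcal T$.

The model structure is enriched by Proposition~\ref{basic}(2), and (1) is Proposition~\ref{basic}(1). Objects and fibrations of $\K$ have the right lifting property against $\K$-anodyne maps by definition, and Proposition~\ref{J} gives the converses. Lastly, a map $f$ of $\K$ is an equivalence just when every $\K(f,A)$ is a weak equivalence, that is, when $f\in\mathcal W$.
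\end{proof}

\begin{observation}\label{converse}
Let $\M$ be a combinatorial model $\V$-category whose fibrant objects are cofibrant. Then $\M\fib$, with the fibrations of $\M$, is a cosmos. Indeed, (C1) and (C2) hold because the objects of $\V$ are cofibrant, and (C3) because those of $\M\fib$ are. Its equivalences are the weak equivalences of $\M$ between fibrant objects, since $\Ho\V(I,\M(A,B))=\Ho\M(A,B)$ for bifibrant $A$ and $B$.

Being a small injectivity class, $\M\fib$ is accessible and accessibly embedded \cite[Theorem~4.8]{AR}. The power functors of $\M$ are right adjoints, hence accessible. Fibrations are defined by lifting against a set, so they are closed under sufficiently filtered colimits. Thus $\M\fib$ is an accessible cosmos with ambient category $\M$.
\end{observation}

We write $\K\simeq\K'$ for an equivalence of $\V$-categories which preserves and reflects fibrations.

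\begin{theorem}\label{char}
The following are equivalent for a cosmos $\K$:
\begin{enumerate}
\item $\K$ is accessible;
\item $\K\simeq\M\fib$ for a combinatorial model $\V$-category $\M$ in which every object is cofibrant;
\item $\K\simeq\M\fib$ for a combinatorial model $\V$-category $\M$ in which every fibrant object is cofibrant.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$ follows from Proposition~\ref{nerve} and Theorem~\ref{model}. $(2)\Rightarrow(3)$ is trivial, and $(3)\Rightarrow(1)$ is Observation~\ref{converse}.
\end{proof}

\begin{cor}
Let $\M$ be a combinatorial model $\V$-category whose fibrant objects are cofibrant. Then the cofibrations can be enlarged to give a combinatorial model $\V$-category with the same weak equivalences and fibrant objects, in which every object is cofibrant.
\end{cor}
\begin{proof}
Apply Theorem~\ref{model} to $\K=\M\fib$. The old cofibrations are $\K$-cofibrations, and the old trivial cofibrations are $\K$-anodyne. So an old fibrant replacement is also a new one. Since the two classes of weak equivalences agree between fibrant objects, they agree everywhere.
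\end{proof}

\section{Examples}\label{examples}

\subsection{$\infty$-cosmoi}

Let $\V$ be the category of simplicial sets with the Joyal model structure. Recall conditions (a), (b) and (c) from the introduction.

\begin{theorem}\label{infty}
The following are equivalent for an $\infty$-cosmos $\K$:
\begin{enumerate}
\item $\K$ satisfies \textup{(a)}, and its isofibrations are closed under $\lambda$-filtered colimits for some $\lambda$;
\item $\K$ satisfies \textup{(a)}, \textup{(b)} and \textup{(c)};
\item $\K\simeq\M\fib$ for a combinatorial model $\V$-category $\M$ whose fibrant objects are cofibrant;
\item $\K\simeq\M\fib$ for a combinatorial model $\V$-category $\M$ in which every object is cofibrant.
\end{enumerate}
In particular, \textup{(c)} is a consequence of \textup{(a)} and \textup{(b)}.
\end{theorem}
\begin{proof}
For a simplicial category with powers, (a) is equivalent to (A1) by \cite[Proposition~2.4]{BL1}. So (1) says that $\K$ is accessible in the sense of Definition~\ref{acc}, and Theorem~\ref{char} shows that (1), (3) and (4) are equivalent. Theorem~\ref{known} gives $(3)\Rightarrow(2)$. Finally, (a) and (b) together imply (1).
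\end{proof}

\begin{example}
By \cite{BL1}, accessibility passes from an $\infty$-cosmos $\K$ to its slices, to its dual $\K^{\mathrm{co}}$, and to the $\infty$-cosmos of isofibrations in $\K$. It also passes to the $\infty$-cosmoi of $\infty$-categories in $\K$ with specified limits or colimits, and of cartesian or cocartesian fibrations in $\K$. Hence the class of $\infty$-cosmoi arising from Theorem~\ref{known} is closed under all these constructions, whichever model of $\infty$-categories one starts from.
\end{example}

\subsection{Flexible limits}\label{flexible}

Let $\V=\Cat$, and take $\II$ to be the free-living isomorphism. A cosmos is then a 2-cosmos in the sense of \cite[Proposition~2.2]{BL2}. We call a 2-category with powers \emph{accessible} if it satisfies (A1).

We recall some facts from \cite[Sections~3 and~4]{BL2} about a 2-category with flexible limits. A map $p$ is a representable isofibration if and only if $\widehat p$ has a section, and $\widehat p$ is then a retract equivalence. The map $p$ is a \emph{normal isofibration} if and only if the section $\sigma$ can be chosen with $\sigma s_p=c$. The normal isofibrations make the 2-category into a cosmos. We can therefore give a characterization which involves no chosen class of maps.

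\begin{theorem}\label{twocat}
The following are equivalent for a 2-category $\K$:
\begin{enumerate}
\item $\K$ is accessible with flexible limits, and its normal isofibrations are closed under $\lambda$-filtered colimits for some $\lambda$;
\item $\K$ is 2-equivalent to $\M\fib$ for a combinatorial model 2-category $\M$ in which every object is cofibrant.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$ follows from Theorem~\ref{char}. For the converse, the flexible weights are the projectively cofibrant ones \cite{Lack}, so $\M\fib$ is closed in $\M$ under flexible limits. It is an accessible cosmos by Observation~\ref{converse}. Its fibrations are normal isofibrations by Proposition~\ref{transport}. Conversely, a normal isofibration $p$ is a retract of $v_p$, by means of $s_p$ and $\partial_1\sigma$, and so is a fibration. Thus (A2) is the closure condition in (1).
\end{proof}

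The following condition is easier to check in practice.

\begin{prop}\label{RE}
Let $\K$ be an accessible 2-category with flexible limits, whose retract equivalences are closed under $\lambda$-filtered colimits for some $\lambda$. Then $\K$ satisfies the conditions of Theorem~\ref{twocat}.
\end{prop}
\begin{proof}
Regard $\K$ as a cosmos with the normal isofibrations, and let $p$ be a representable isofibration. Form the maps $q_\alpha$ from $q=\widehat p$ as in the proof of Proposition~\ref{transport}, enlarging $\lambda$ as necessary. A section of $q$ is a map over $A$, so it induces a section of $q_\alpha$. Also $q_\alpha$ is an equivalence, since $\rho_\alpha$ and $\rho'_\alpha$ are trivial fibrations. Hence $\bar q$ is a retract equivalence, and $p$ is normal by Lemma~\ref{support}.

The normal isofibrations are thus the maps $p$ for which $\widehat p$ is a retract equivalence. The functor $p\mapsto\widehat p$ preserves sufficiently filtered colimits, as can be checked in the ambient category of Proposition~\ref{nerve}. The result follows.
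\end{proof}

\begin{example}
Bourke \cite{Bourke} establishes these hypotheses for many 2-categories of structured categories and pseudomorphisms, for instance that of monoidal categories and strong monoidal functors. Each of them is therefore the 2-category of fibrant objects of a combinatorial model 2-category.
\end{example}

\subsection{Two non-examples}

Our first example shows that (A2) cannot be omitted.

\begin{example}
The 2-category $\Cat^\two$ is locally presentable. It is a cosmos with the representable isofibrations as fibrations, since $\Cat$ is a cosmos and representable 2-functors preserve limits. Not all of these fibrations are normal \cite[Section~3.3]{BL2}. By Proposition~\ref{transport}, this cosmos satisfies (A1) but not (A2).
\end{example}

The second shows that Theorem~\ref{char} does not extend to Brown's categories of fibrant objects, where trivial fibrations need not split. It uses the lack of projectives among almost modules, as in \cite{Roos}.

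\begin{example}
Let $S$ be a commutative local ring whose maximal ideal satisfies $\mathfrak m=\mathfrak m^2\ne0$, and let $\K$ be the category of chain complexes of $S$-modules. Call a map a fibration if its cokernel is killed by $\mathfrak m$, and a weak equivalence if the homology of its cone is killed by $\mathfrak m$. The modules killed by $\mathfrak m$ form a Serre class closed under products and filtered colimits. So $\K$ is a locally presentable category of fibrant objects in which both classes of maps are closed under products and filtered colimits.

Suppose that $\K$ were the category of fibrant objects of a model category, with these fibrations and weak equivalences. Then there would be a fibration $C\to S$, with $S$ placed in degree $0$, such that $0\to C$ lifts against all trivial fibrations of $\K$. Testing against maps between contractible two-term complexes shows that $C_0$ is projective with respect to every map of modules whose cokernel is killed by $\mathfrak m$. Hence $C_0$ is projective, and so free, and $\mathfrak mC_0=C_0$. Thus $C_0=0$, and $C\to S$ is not a fibration.
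\end{example}

We do not know an intrinsic description of the categories $\M\fib$ when the fibrant objects of $\M$ are not assumed to be cofibrant.

\section{Cosmological functors}\label{functors}

A $\V$-functor between cosmoi is \emph{cosmological} if it preserves fibrations and cosmological limits. It then also preserves trivial fibrations. A right Quillen $\V$-functor between model $\V$-categories as in Observation~\ref{converse} restricts to an accessible cosmological functor. We finish by showing that there are no others.

\begin{theorem}
Let $\M'$ be a combinatorial model $\V$-category whose fibrant objects are cofibrant, and let $\K$ be an accessible cosmos. The following are equivalent for a $\V$-functor $U\colon\K\to\M'\fib$:
\begin{enumerate}
\item $U$ is accessible and cosmological;
\item there are a combinatorial model $\V$-category $\M$ with every object cofibrant, an equivalence $\K\simeq\M\fib$, and a right Quillen $\V$-functor $\M\to\M'$ which restricts to $U$.
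\end{enumerate}
\end{theorem}
\begin{proof}
Only $(1)\Rightarrow(2)$ remains to be proved. Choose $\lambda$, $\A$ and $N$ as in Proposition~\ref{nerve}, with $\lambda$ so large that $U\colon\K\to\M'$ preserves $\lambda$-filtered colimits. Let $L\colon[\A\op,\V]\to\M'$ be the cocontinuous extension of $U|_\A$. The canonical map $LNA\to UA$ is invertible for $A\in\A$. Both sides preserve $\lambda$-filtered colimits, so it is invertible for all $A\in\K$.

Let $\M$ be the comma $\V$-category $L\downarrow\M'$, whose objects are triples $(X,X',LX\to X')$. Since $L$ has a right adjoint, $\M$ has all limits and colimits, computed componentwise. Its underlying category is accessible \cite[Theorem~2.43]{AR}, so $\M$ is locally presentable.

Consider the $\V$-functor $\K\to\M$ sending $A$ to $(NA,UA,LNA\to UA)$. It is fully faithful, because $N$ is so and the structure maps are invertible. It preserves cosmological limits and $\lambda$-filtered colimits, because $N$ and $U$ do. Identifying $\K$ with its replete image, we see that $\M$ is an ambient category for $\K$. Give it the model structure of Theorem~\ref{model}.

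The projection $\M\to\M'$ restricts to $U$, and has a left adjoint $F$ given by $FX'=(0,X',0\to X')$. For a map $i$ of $\M'$ and a map $p$ of $\K$, we have $Fi\perp p$ if and only if $i\perp Up$. As $U$ preserves fibrations and trivial fibrations, $F$ sends cofibrations to $\K$-cofibrations and trivial cofibrations to $\K$-anodyne maps. Hence $F$ is left Quillen.
\end{proof}

\end{document}
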